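# Po-coherence of totally ordered rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wehrung proved that subrings of $\mathbb Q$ and totally ordered division rings are po-coherent. We find three necessary conditions for an arbitrary totally ordered ring to be po-coherent, and prove them sufficient when the ring has approximate inverses. In particular, a subring of $\mathbb R$ is po-coherent if and only if it is coherent. We also classify the po-coherent commutative Noetherian totally ordered rings without infinite elements, and prove an Effros–Handelman–Shen theorem over every subring of $\mathbb R$. This settles Wehrung's Problems 1, 2 and 3, and Problem 4 for dense subrings.

## 1. Introduction

Rings are nonzero and unital. Unless stated otherwise, they may be noncommutative and have zero divisors. A directed partially ordered ring $R$ with $0\le 1$ (a *po-ring*) is *right po-coherent* if, for every row $U$ over $R$, the set
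$$\{X\in (R^+)^n: UX\ge 0\}$$
is a finitely generated right $R^+$-semimodule. The same then holds for the solutions of every finite homogeneous system of linear equations and inequalities [W, Theorem 3.6], and $R$ is right coherent [W, Corollary 3.7].

### Previous results

Wehrung [W, Theorems 4.1 and 4.2] proved the following for an ordered module $E$ over a right po-coherent ring. The module $E$ is finitely po-presented if and only if it is finitely related, if and only if it is finitely presented and $E^+$ is finitely generated. Such a module is itself po-coherent.

The totally ordered rings to which he could apply this are the **subrings of $\mathbb Q$** and the **totally ordered division rings** [W, Theorem 6.4, Corollary 7.3, Theorem 9.1]. The cases $\mathbb Z$ and $\mathbb R$ are the classical theorems of Gordan and Minkowski. He posed four problems.

1. Is every finitely po-presented module finitely related?
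2. Is every coherent subring of $\mathbb R$ po-coherent? Is every coherent totally ordered ring? This was open even for rings generated by finitely many real algebraic numbers.
3. Is there a Grillet–Effros–Handelman–Shen theorem over po-coherent subrings of $\mathbb R$?
4. Investigate right po-coherence of subrings of totally ordered division rings.

The theorem sought in Problem 3 was known over $\mathbb Z$ [Gr, EHS] and over subfields of $\mathbb R$ ([W, §7], [H, Theorem 1]). Among related later results, dyadic polytopes are finitely generated [MMR], and a subring $R\subseteq\mathbb R$ is Noetherian exactly when all congruences on $R^+$ are finitely generated [S]. Density arguments for linear programming over dense subgroups of $\mathbb R$ appear in [ACGT]. I know of no earlier solution of the four problems.

### New results

Let $R$ be totally ordered. An element $x$ is *finite* if $|x|\le N$ for some integer $N$. Finite elements form a subring, on which the standard part $\operatorname{st}$ is an order-preserving ring homomorphism to $\mathbb R$. Put
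$$T=\{b\in R: b\text{ is finite and }\operatorname{st}(b)>0\}.$$
We say that $R$ *has approximate inverses* if for all $b\in T$ and all $\eta>0$ in $R$ there is $s\in R$ with $|1-bs|<\eta$.

**Theorem A.** *Every right po-coherent totally ordered ring $R$ satisfies the following conditions.*

- **(C1)** *$R$ is right coherent.*
- **(C2)** *For each $u\ge0$, the right ideal $\operatorname{Conv}(uR)=\{x: |x|\le ur\text{ for some }r\ge 0\}$ is finitely generated.*
- **(C3)** *Whenever $0\le x\le y$, there are $b\in T$ and $c\ge 0$ with $xb=yc$.*

*Conversely, if $R$ has approximate inverses and satisfies (C1)–(C3), then $R$ is right po-coherent.*

**Corollary A′.**

1. *A subring of $\mathbb R$ is po-coherent if and only if it is coherent. In particular, every finitely generated subring of $\mathbb R$ is po-coherent.*
2. *A dense subring of a totally ordered division ring is right po-coherent if and only if it is right coherent and right Ore.*

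The converse in Theorem A can fail without approximate inverses (Example 5.3). The next theorem identifies the exact obstruction for a class of rings that need not have them.

**Theorem B.** *Let $R$ be a commutative Noetherian totally ordered ring in which every element is finite. Put $\mathfrak p=\ker(\operatorname{st})$ and $\mathfrak p^{(k)}=R\cap\mathfrak p^kR_{\mathfrak p}$. Then $R$ is po-coherent if and only if*

1. *$\mathfrak pR_{\mathfrak p}$ is principal, and*
2. *the symbolic Rees algebra $\mathcal R=\bigoplus_{k\ge0}\mathfrak p^{(k)}$ is a finitely generated $R$-algebra.*

**Corollary B′.** *Let $A$ be $\mathbb Z$ or $\mathbb Q$. Give the polynomial ring $A[t_1,\dots,t_n]$ a total ring order in which all $t_i$ are finite. It is po-coherent if and only if $\mathbb Q(\operatorname{st}t_1,\dots,\operatorname{st}t_n)$ has transcendence degree at least $n-1$. The ring $A[t]$ with $t$ infinite is not po-coherent.*

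Thus the first question in Problem 2 has a positive answer and the second a negative one.

A *dimension group* is a directed, unperforated ordered abelian group with Riesz interpolation. An *order ideal* is a convex directed subgroup. In an ordered module over a subring of $\mathbb R$, every order ideal is a submodule.

**Theorem C.** *Let $R$ be any subring of $\mathbb R$. A partially ordered $R$-module $E$ is a direct limit of coordinatewise ordered modules $R^n$, with positive linear maps, if and only if $E$ is a dimension group and $E/J$ is flat for every order ideal $J$.*

This answers Problem 3 without any coherence hypothesis. Section 7 answers Problem 1 negatively. I do not claim a classification of the totally ordered rings that neither have approximate inverses nor meet the hypotheses of Theorem B.

## 2. Conventions

Vectors are ordered coordinatewise and scalars act on the right. We write $e_i$ for the standard basis vectors and $\langle G\rangle$ for the $R^+$-semimodule generated by $G$. The letter $N$ denotes a positive integer. For a row $a$, put
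$$S(a)=\Big\{x\in(R^+)^n:\sum_i a_ix_i=0\Big\}.$$
Adding a slack variable shows that $R$ is right po-coherent if and only if every $S(a)$ is finitely generated.

The set $T$ is closed under multiplication. For $b\in T$ there is $N$ with $b\le N$ and $1\le Nb$. Hence multiplication by $b$ preserves strict inequalities, even when $R$ has zero divisors.

For $x\ge0$ and $z>0$, define
$$[x:z]=\sup\{n/m: n\in\mathbb Z_{\ge0},\ m\in\mathbb Z_{>0},\ nz\le mx\}\in[0,\infty].$$
This is additive and monotone in $x$, and $[xb:z]=[x:z]\operatorname{st}(b)$ for $b\in T$. We write $x\ll z$ if $[x:z]=0$.

## 3. Necessity in Theorem A

Let $R$ be right po-coherent. Condition (C1) is [W, Corollary 3.7]. Condition (C2) holds because $\operatorname{Conv}(uR)$ is a projection of the solution set of the system $r\ge0$, $-ur\le x\le ur$.

Condition (C3) is trivial for $x=0$. For $0<x\le y$, put
$$f(b,c)=yc-xb,\qquad S=\{(b,c)\in(R^+)^2:f(b,c)\ge0\},\qquad \Delta=\{(b,c)\in S:b\in T\}.$$
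Note that $(1,1)\in\Delta$. Call $(x,y)$ *bad* if $f>0$ on $\Delta$. We must show that no pair is bad.

**Step 1.** *If $(x,y)$ is bad, there is $z>0$ such that*
$$\lambda(b,c)=[f(b,c):z]/\operatorname{st}(b)$$
*attains a minimum $\lambda_*$ on $\Delta$, with $0<\lambda_*<\infty$.*

Let $s_i=(b_i,c_i)$ be finitely many generators of $S$. Let $I$ be the set of $i$ for which $s_iR^+$ meets $\Delta$. For $i\in I$, choose $d_i=s_i\rho_i\in\Delta$ with $\rho_i\ge0$.

Take any $d=(b,c)\in\Delta$ and write $d=\sum s_ir_i$ with $r_i\ge0$. Each $b_ir_i$ is finite, and $\operatorname{st}(b)=\sum\operatorname{st}(b_ir_i)$. In particular $I\ne\varnothing$. Set
$$z=\min_{i\in I}f(d_i),\qquad \lambda_*=\min_{i\in I}\lambda(d_i).$$
Then $0<\lambda_*<\infty$.

Suppose $\operatorname{st}(b_ir_i)>0$, so that $i\in I$. If positive integers $m,n$ satisfy $n\operatorname{st}(b_i\rho_i)<m\operatorname{st}(b_ir_i)$, then $n\rho_i<mr_i$. Multiplying on the left by $f(s_i)\ge 0$ gives $nf(d_i)\le mf(s_ir_i)$. It follows that
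$$[f(s_ir_i):z]\ge\lambda_*\operatorname{st}(b_ir_i).$$
This inequality is trivial when $\operatorname{st}(b_ir_i)=0$. Summing over $i$ gives $\lambda(d)\ge\lambda_*$, proving Step 1.

For a bad pair, let $(b_*,c_*)$ attain the minimum and put $f_*=f(b_*,c_*)>0$.

**Step 2.** *For all $0<x\le y$ there are $b\in T$ and $c\ge0$ with $0\le yc-xb\ll x$.*

We may assume that the pair is bad. We claim that $f_*\ll x$. Otherwise $Nf_*\ge xb_*$ for some $N$. Then $d=((N+1)b_*,Nc_*)$ satisfies
$$0\le f(d)=Nf_*-xb_*\le Nf_*.$$
So $d\in\Delta$ and $\lambda(d)\le\frac N{N+1}\lambda_*$, a contradiction.

**Step 3.** Suppose that $(x,y)$ is bad. Apply Step 2 to $0<f_*\le2yc_*$. We obtain $b'\in T$ and $c'\ge0$ with
$$0\le f':=2yc_*c'-f_*b'\ll f_*.$$
For $d=(b_*b',\,c_*(b'-c'))$ we have
$$2f(d)=2f_*b'-2yc_*c'=f_*b'-f'>0.$$
This forces the second coordinate of $d$ to be positive, so $d\in\Delta$. But $\lambda(d)\le\lambda_*/2$, a contradiction. This proves (C3). ∎

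## 4. Sufficiency in Theorem A

The first lemma generates all solutions up to denominators in $T$. The second removes the denominators.

**Lemma 4.1.** *Assume (C1) and (C3). For every row $a$ there is a finite $G\subseteq S(a)$ such that each $x\in S(a)$ satisfies*
$$xb\in\langle g\in G:\operatorname{supp}g\subseteq\operatorname{supp}x\rangle\quad\text{for some }b\in T.$$

*Proof.* We put two kinds of vectors in $G$.

- For each $i$, the right annihilator of $a_i$ is finitely generated by (C1). Let $u_i$ be the largest absolute value in a nonempty finite generating set. Include $e_iu_i$.
- If $a_i,a_j$ are nonzero, have opposite signs, and $|a_i|\le|a_j|$, use (C3) to write $|a_i|\beta=|a_j|\theta$ with $\beta\in T$ and $\theta\ge0$. Include $g_{ij}=e_i\beta+e_j\theta$.

Let $x\neq0$. By induction on the size of the support, it suffices to find $b\in T$, $r\ge0$ and $g\in G$ supported in $\operatorname{supp}x$ such that $xb-gr$ is nonnegative and has smaller support than $x$.

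Suppose $a_ix_i=0$ for some $i\in\operatorname{supp}x$. Then $x_i\le u_ir$ for some $r\ge0$. By (C3), $x_ib\in u_iR^+$ for some $b\in T$, so $g=e_iu_i$ works.

Otherwise, $\operatorname{supp}x$ contains a pair $i,j$ for which $g_{ij}$ is defined. We have $x_i\le\beta(Nx_i)$ for large $N$. By (C3), after multiplying $x$ on the right by an element of $T$, we may assume $x_i=\beta r$ with $r\ge0$.

If $\theta r\le x_j$, use $x-g_{ij}r$. If $x_j<\theta r$, write $x_jb=\theta rc$ with $b\in T$ and $c\ge0$. Since $x_jb<\theta rb$, we have $c<b$. Then $xb-g_{ij}rc$ has $j$-th coordinate $0$ and $i$-th coordinate $\beta r(b-c)\ge0$. ∎

For elements $x,p,q$ of a right module and scalars $b,\delta,s$, putting $\varepsilon=1-bs$, we have the identity
$$(xb-p\delta)s+q\varepsilon+p(\delta s-\varepsilon)=x+(q-p-x)\varepsilon. \tag{1}$$

**Lemma 4.2.** *Suppose $R$ has approximate inverses. Let $P$ be an $R^+$-subsemimodule of a right $R$-module. If $p$, $x+p$ and $xb-p\delta$ lie in $P$, where $b\in T$ and $\delta>0$, then $x\in P$.*

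*Proof.* Replacing $s$ by $2s-sbs$ replaces $1-bs$ by its square. Hence for every $\eta>0$ there is $s$ with $0\le1-bs<\eta$.

For $\eta\le1$, such an $s$ is positive and finite. Choose one. If its standard part is zero, choose again with this $s$ as the new $\eta$. In either case we obtain $s_0\in T$ with $bs_0\le1$.

Now $\delta s_0>0$. Choose $s$ with $0\le1-bs<\delta s_0$, and replace $s$ by $\max(s,s_0)$. Then $s>0$, and $\varepsilon=1-bs$ satisfies $0\le\varepsilon\le\delta s$. Identity (1) with $q=x+p$ gives $x\in P$. ∎

**Proof of sufficiency.** Fix $a$ and take $G$ from Lemma 4.1. For $F\subseteq\{1,\dots,n\}$, let $S_F$ consist of the elements of $S(a)$ supported in $F$. Let $u$ be the sum of the elements of $G\cap S_F$, and put
$$M_F=\ker a\cap\prod_i\operatorname{Conv}(u_iR).$$
By (C1) and (C2), this is the intersection of two finitely generated submodules of the coherent module $R^n$. Hence it is finitely generated.

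If $x\in S_F$, Lemma 4.1 gives $x\le Nxb\le ur$ for suitable $N,b,r$. Thus $S_F\subseteq M_F$. Conversely, if $w\in M_F$, then $w+ur\in S_F$ for some $r\ge0$. So $M_F=S_F-S_F$, and $M_F$ is generated as a module by a finite set $H_F\subseteq S_F$.

Let $P=\langle G\cup\bigcup_FH_F\rangle$. Take $0\ne x\in S(a)$ and let $F=\operatorname{supp}x$. Separating coefficients by sign, write $x=q-p$ with $p,q\in\langle H_F\rangle$.

For $i\in F$, (C3) gives $x_ib_i=(x_i+p_i)c_i$ with $b_i\in T$, and necessarily $c_i>0$. Put $\delta=\min_{i\in F}c_i$. Then $p\delta\le Nx$ for large $N$, so $Nx-p\delta\in S(a)$. By Lemma 4.1, there is $b\in T$ with
$$x(Nb)-p(\delta b)\in P.$$
Lemma 4.2 gives $x\in P$. Hence $S(a)=P$. ∎

**Proof of Corollary A′.** Let $R$ be dense in a totally ordered division ring. Density gives approximate inverses. It also gives, for each $u>0$, an $s\in R$ with $1<us<2$. So $\operatorname{Conv}(uR)=R$, and (C2) holds.

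Condition (C3) implies the right Ore condition. Conversely, if $R$ is right Ore and $0<x\le y$, write $xu=yc$ with $u,c>0$. With $s$ as above, $x(us)=y(cs)$ and $us\in T$. This proves part 2.

Part 1 follows, because $\mathbb Z$ is po-coherent and every other subring of $\mathbb R$ is dense. ∎

## 5. Proof of Theorem B

Here $R\setminus\mathfrak p=\pm T$ consists of non-zero-divisors, so $R\subseteq R_{\mathfrak p}$. If $R$ is po-coherent, (C3) shows that the principal ideals of $R_{\mathfrak p}$ form a chain. Hence $\mathfrak pR_{\mathfrak p}$ is principal.

For both directions we may therefore assume $\mathfrak pR_{\mathfrak p}=tR_{\mathfrak p}$, with $0\le t\in\mathfrak p$. We allow $t$ to be zero or nilpotent. Put
$$v(x)=\sup\{k:x\in\mathfrak p^{(k)}\}.$$
By Krull's intersection theorem, each $x\ne0$ has $v(x)<\infty$ and is a unit of $R_{\mathfrak p}$ times $t^{v(x)}$. Consequently $v(xy)=v(x)+v(y)$ whenever $xy\ne0$.

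Let $x>0$. If $v(y)\ge v(x)$, then $yb=xc$ for some $b\in T$ and $c\in R$. If $v(y)>v(x)$, we can even write $yb=xtc$. Since all elements are finite, this gives the forward implications in
$$
\begin{aligned}
v(y)\ge v(x)&\iff |y|\le Nx\text{ for some }N,\\
v(y)>v(x)&\iff |y|\le Nxt\text{ for some }N\iff |y|\ll x.
\end{aligned}\tag{2}
$$
The reverse implications follow by exchanging $x$ and $|y|$. In particular (C3) holds, so Lemma 4.1 is available.

### Necessity

If $R$ is po-coherent, then $\mathfrak p^+=\mathfrak p\cap R^+$ is a finitely generated semimodule. Indeed, it is the image of $\{X\in R^n:UX\ge0\}$ for a row $U$ generating $\mathfrak p$. Let $g_j>0$ be finitely many generators, and put $d_j=v(g_j)\ge1$.

Let $k\ge1$ and $0\le x\in\mathfrak p^{(k)}$. Write $x=\sum g_jr_j$ with $r_j\ge0$. Then $0\le g_jr_j\le x$, so $v(g_jr_j)\ge k$ by (2). Discarding zero terms, we obtain
$$\mathfrak p^{(k)}=\sum_jg_j\,\mathfrak p^{(\max(k-d_j,0))}.$$
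Thus $\mathcal R$ is generated by the elements $g_j$ placed in degrees $1,\dots,d_j$.

### Sufficiency

Assume $\mathcal R$ is finitely generated. Then $\mathcal R$ and its quotient
$$B=\bigoplus_kB_k,\qquad B_k=\mathfrak p^{(k)}/\mathfrak p^{(k+1)},$$
are Noetherian. The ring $B_0=R/\mathfrak p\subseteq\mathbb R$ is either $\mathbb Z$ or dense.

If $B_0=\mathbb Z$, each nonzero $B_k$ is a finitely generated subgroup of a one-dimensional $\mathbb Q$-space, so it is cyclic. Choose $h_k>0$ representing a generator. For $x>0$, the number $\kappa(x)=[x:h_{v(x)}]$ is then a positive integer.

Fix $S=S(a)$. Let $S^\circ$ be the set of elements of $S$ with all coordinates strictly positive. Say that $G\subseteq S$ *reduces* $x\in S^\circ$ if there is $y\in\langle G\rangle$ such that $\mu=\max_i[y_i:x_i]$ satisfies
$$\mu=1\quad\text{if }B_0\ne\mathbb Z,\qquad\qquad 0<\mu\le1\quad\text{if }B_0=\mathbb Z.$$

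**Lemma 5.1.** *Some finite $G\subseteq S$ reduces every element of $S^\circ$.*

*Proof.* Suppose not, and let $G_0$ be given by Lemma 4.1. There is a sequence $x^1,x^2,\dots$ in $S^\circ$ such that $G_m=G_0\cup\{x^l:l<m\}$ never reduces $x^m$. This property passes to subsequences.

Put $w_i^m=v(x_i^m)$. We may assume that each sequence $w_i^m$ and each difference $w_i^m-w_j^m$ is constant or strictly monotone in $m$. The sequences $w_i^m$ are then nondecreasing. There is an index $j$ such that $w_j^m-w_i^m$ is nondecreasing for all $i$. Put $k_m=w_j^m$, and let $I\ni j$ be the set of $i$ for which $k_m-w_i^m$ is constant. For $l<m$,
$$w_i^l+(k_m-k_l)\ge w_i^m,\quad\text{with equality exactly when }i\in I. \tag{3}$$

*Case $B_0=\mathbb Z$.* As in Dickson's lemma, we may assume that each $\kappa(x_i^m)$ is nondecreasing in $m$. If $k_m$ is constant, then so are all $w_i^m$ by (3). In that case $y=x^1$ shows that $G_2$ reduces $x^2$, a contradiction.

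Otherwise $w_i^m\to\infty$ for $i\in I$. So $t$ is not nilpotent and all $B_k$ are nonzero. The algebra $B$ is a finite module over a subalgebra generated by elements of a single degree $d\ge1$: take suitable powers of its homogeneous generators. Hence $B_{k+d}=B_kB_d$ for large $k$, that is,
$$h_kh_d\equiv h_{k+d}\pmod{\mathfrak p^{(k+d+1)}}.$$
Choose large $l<m$ with $d\mid k_m-k_l$, and put $y=x^lh_d^{(k_m-k_l)/d}$. By (3), $[y_i:x_i^m]$ equals $\kappa(x_i^l)/\kappa(x_i^m)\in(0,1]$ for $i\in I$, and equals $0$ otherwise. So $G_m$ reduces $x^m$, a contradiction.

*Case $B_0$ dense.* Let $\xi_m\in B^I$ have as its $i$-th coordinate the class of $x_i^m$ in $B_{w_i^m}$. Give the $i$-th basis vector of $B^I$ the degree $k_m-w_i^m$, which does not depend on $m$. Then $\xi_m$ is homogeneous of degree $k_m$.

Since $B$ is Noetherian, some $\xi_m$ is a homogeneous linear combination of its predecessors. Lift the coefficients to $r_l\in\mathfrak p^{(k_m-k_l)}$. Put $x=x^m$, and separate the $r_l$ by sign to write
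$$\sum_{l<m}x^lr_l=q-p,\qquad p,q\in\langle G_m\rangle.$$
By (2) and (3), we have $p\le Nx$ for some $N$. Moreover,
$$|q_i-p_i-x_i|\ll x_i\quad(i\in I),\qquad\qquad p_i,q_i\ll x_i\quad(i\notin I).$$

Lemma 4.1 gives $\delta\in T$ with $(Nx-p)\delta\in\langle G_0\rangle$. Put $b=N\delta$. By density, choose $s\in T$ with $\operatorname{st}(s)$ slightly less than $1/\operatorname{st}(b)$, so that $\varepsilon=1-bs$ satisfies $0<\operatorname{st}(\varepsilon)<\operatorname{st}(\delta s)$. By (1),
$$y=x+(q-p-x)\varepsilon\in\langle G_m\rangle.$$
Now $[y_i:x_i]$ equals $1$ for $i\in I$, and equals $1-\operatorname{st}(\varepsilon)$ otherwise. So $G_m$ reduces $x^m$, a contradiction. ∎

Fix a set $G$ as in Lemma 5.1.

**Lemma 5.2.** *For every $x\in S^\circ$ there is $y\in\langle G\rangle$ such that $y\le x$ and $v(x_i-y_i)>v(x_i)$ for some $i$.*

*Proof.* Take $y$ and $\mu$ as in the definition of reduction. If $[y_i:x_i]<1$, then $y_i<x_i$. If $[y_i:x_i]=1$, then $|y_i-x_i|\le Ny_it$ for large $N$, by (2). Replacing $y$ by $y(1-Nt)$ therefore makes $y\le x$ without changing these ratios.

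If $\mu=1$, we are done. Otherwise $B_0=\mathbb Z$, the vector $x-y\in S^\circ$ has the same valuations as $x$, and
$$\sum_i\kappa(x_i-y_i)<\sum_i\kappa(x_i).$$
Conclude by induction on this positive integer. ∎

We now prove that $S$ is finitely generated, by induction on the length $n$ of $a$. The case $n=0$ is trivial. By induction, each face $\{x\in S:x_i=0\}$ is finitely generated. Choose $g_1,\dots,g_r\in S$ generating the module $L=S-S$. Let $P$ be generated by $G$, the $g_j$, and finite generating sets of the faces. It remains to show that each $x\in S^\circ$ lies in $P$.

If $t$ is nilpotent, put $\delta=0$. Otherwise, let $\delta>0$ be a power of $t$ with $v(\delta)>\max_iv(x_i)$. In both cases
$$x^0=x-\sum_jg_j\delta\in S^\circ.$$
Repeated use of Lemma 5.2 gives $x^0\ge x^1\ge\cdots$ in $S$, with $x^0-x^m\in P$. If the sequence reaches a face, then $x\in P$.

Suppose it never does. Each $v(x_i^m)$ is nondecreasing in $m$, and their sum increases strictly. Hence
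$$Z=\{i:v(x_i^m)\to\infty\}$$
is nonempty, and $t$ is not nilpotent. Choose $N$ greater than $v(\delta)$ and greater than all $v(x_i^m)$ with $i\notin Z$.

We use the standard Artin–Rees argument. Let $\pi:R^n\to R^Z$ be the projection. The graded submodule $\bigoplus_k(\pi L\cap\mathfrak p^{(k)}R^Z)$ of $\mathcal R^Z$ is generated in degrees at most some $c$. Therefore
$$\pi L\cap\mathfrak p^{(N+c)}R^Z\subseteq\mathfrak p^{(N)}\pi L.$$
For large $m$ we can thus write $\pi x^m=\sum_j(\pi g_j)\varepsilon_j$ with $\varepsilon_j\in\mathfrak p^{(N)}$.

The vector $z=x^m-\sum_jg_j\varepsilon_j$ vanishes on $Z$, and by (2) it is positive elsewhere. So it lies in a face of $S$, hence in $P$. Also $\delta+\varepsilon_j>0$ by (2). Consequently
$$x=(x^0-x^m)+z+\sum_jg_j(\delta+\varepsilon_j)\in P.$$
This proves Theorem B. ∎

**Proof of Corollary B′.** Let $d$ be the transcendence degree in the statement. Since $\mathfrak p\cap\mathbb Z=0$, the ring $R_{\mathfrak p}$ is regular local of dimension $n-d$. Its maximal ideal is principal exactly when $n-d\le1$. In that case $\mathfrak p$ is principal by unique factorization, so $\mathfrak p^{(k)}=\mathfrak p^k$ and $\mathcal R$ is finitely generated.

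If $t$ is infinite, every nonzero multiple of $t$ in $A[t]$ is infinite. So (C3) fails for $1\le|t|$. ∎

**Example 5.3.** Conditions (C1)–(C3) alone do not imply po-coherence. Let $t$ be a positive infinitesimal and put
$$R=\{f\in\mathbb Z[t]:f(0)\equiv f(1)\pmod2\}.$$
This ring is finite over $\mathbb Z[t^2-t]$, hence Noetherian. Since $2\mathbb Z[t]\subseteq R$, we have $R_{\mathfrak p}=\mathbb Z[t]_{(t)}$. So (C1)–(C3) hold.

Suppose finitely many $g_j>0$ generate $\mathfrak p^+$. For $k>\max_jv(g_j)$, a representation $t^k(1-t)=\sum g_jr_j$ with $r_j\ge0$ forces all $r_j\in\mathfrak p$. Elements of $\mathfrak p$ take even values at $1$, so the right side has even derivative at $1$. The left side has derivative $-1$ there. Hence $R$ is not po-coherent.

## 6. Proof of Theorem C

**Necessity.** Let $E=\varinjlim E_\alpha$ with $E_\alpha=R^{n_\alpha}$. Then $E$ is a dimension group. Given an order ideal $J$, let $K_\alpha\subseteq E_\alpha$ be spanned by the basis vectors that map into $J$.

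Since $J$ is convex and $R$ is Archimedean, every positive vector of $E_\alpha$ that maps into $J$ belongs to $K_\alpha$. So the $K_\alpha$ form a direct subsystem. Its limit is $J$, because $J$ is directed. Thus $E/J=\varinjlim E_\alpha/K_\alpha$ is a direct limit of free modules, and is flat.

**Sufficiency.** For $R=\mathbb Z$, this is the theorem that every dimension group is a direct limit of the groups $\mathbb Z^n$ [Gr, EHS]. Assume $R\ne\mathbb Z$. Then $R$ has approximate inverses and $T=R^+\setminus\{0\}$.

We use the following standard facts about interpolation groups [Go, Chapter 2]. The positive cone has the refinement property. Finite sums and intersections of order ideals are order ideals, and these two operations distribute over each other.

For $z\in E$ and $c\in R^n$, write $z\otimes c=(zc_1,\dots,zc_n)$. Fix $a\in R^n$. Call $x\in E^n$ a *solution* if $\sum x_ia_i=0$. Let $P$ be the semimodule of finite sums of terms $z\otimes s$, with $z\in E^+$ and $s\in S(a)$.

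**Claim.** *Every solution $x\in(E^+)^n$ belongs to $P$.*

Coordinates with $a_i=0$ contribute $x_i\otimes e_i\in P$, so we may delete them. If the remaining $a_i$ all have the same sign, then $x=0$, because $E$ is flat and hence torsion-free. So assume that all $a_i$ are nonzero and both signs occur.

*Step 1: clearing denominators.* This is the refinement argument of [W, Proposition 7.2]. Put $d=\prod_i|a_i|$, and let $y\ge0$ be a solution. Refinement gives $z_{ij}\ge0$, indexed by pairs with $a_i>0>a_j$, such that
$$y_i|a_i|=\sum_jz_{ij},\qquad y_j|a_j|=\sum_iz_{ij}.$$
Hence
$$yd=\sum_{i,j}z_{ij}\otimes\Big(e_i\frac d{|a_i|}+e_j\frac d{|a_j|}\Big)\in P.$$

*Step 2: using flatness.* Let $J_i$ be the order ideal generated by $x_i$. For nonempty $F\subseteq\{1,\dots,n\}$, put $J_F=\bigcap_{i\in F}J_i$. We show that $x$ is a sum of terms
$$z\otimes c,\qquad z\in J_F,\quad \operatorname{supp}c\subseteq F,\quad \sum_i a_ic_i=0. \tag{4}$$

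List the nonempty subsets as $F_1,F_2,\dots$ in order of nonincreasing size. Put $E_k=\sum_{l\le k}J_{F_l}$ and $E_0=0$. We prove by induction on $k$ that every solution $y$ with $y_i\in J_i\cap E_k$ for all $i$ is a sum of terms (4). The case $k=0$ is trivial, and the last value of $k$ covers $x$.

If $i\notin F_k$, distributivity gives
$$J_i\cap E_k\subseteq E_{k-1}+J_{F_k\cup\{i\}}=E_{k-1}.$$
So $\sum_{i\in F_k}y_ia_i=0$ in $E_k/E_{k-1}$. This module is flat, being the kernel of the surjection of flat modules $E/E_{k-1}\to E/E_k$. It is also the image of $J_{F_k}$. By the equational criterion for flatness, $y$ is congruent modulo $(E_{k-1})^n$ to a sum of terms (4) with $F=F_k$. The difference is a solution with $i$-th coordinate in $J_i\cap E_{k-1}$, so the induction hypothesis applies.

*Step 3: restoring positivity.* We may assume that $a$ takes both signs on each set $F$ occurring in (4). Indeed, suppose it has only one sign on $F$, and let $j$ range over the indices of the opposite sign. The equation $\sum x_ia_i=0$ and the Archimedean property of $R$ give $J_F\subseteq\sum_jJ_j$. Hence $J_F=\sum_jJ_{F\cup\{j\}}$, and we can split $z$ accordingly. Since each $J_F$ is directed, we may also assume $z\ge0$ in every term, changing the sign of $c$ where necessary.

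For each term, choose $s\in S(a)$ with support $F$ and $s+c\ge0$. A large multiple of the sum of the vectors $e_i|a_j|+e_j|a_i|$, over $i,j\in F$ with $a_i>0>a_j$, will do.

Let $p$ be the sum of the corresponding terms $z\otimes s$. Then $p$ and $x+p$ lie in $P$. Also $p_i\in J_i$, so $p\le Nx$ for some $N$. Step 1 gives $x(Nd)-pd\in P$. Lemma 4.2 now gives $x\in P$, proving the Claim.

We finish by the usual argument of Shen (see [EHS, H]). Consider the category whose objects are the positive linear maps $\varphi:R^n\to E$, and whose morphisms are the positive linear maps over $E$.

If $\varphi(a)=0$, the Claim gives $(\varphi(e_i))_i=\sum_{l=1}^mz_l\otimes s_l$ with $z_l\ge0$ and $s_l\in S(a)$. The matrix with rows $s_l$ is then a morphism from $\varphi$ to the map $e_l\mapsto z_l$, and it kills $a$. Repeating this coequalizes any two parallel morphisms. Direct sums give upper bounds, so the category is filtered.

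Its colimit maps injectively to $E$, because every kernel element is eventually killed. The positive cone of the colimit maps onto $E^+$, and $E$ is directed. So the colimit is $E$ as an ordered module. Finally, every filtered colimit can be reindexed over a directed set. ∎

**Remark.** Flatness of $E$ alone is not enough. Take $R=\mathbb Z[\tau]$ with $\tau\in\mathbb R$ transcendental, and order $E=R^2$ lexicographically by $(2x+\tau y,\,y)$. Then $E$ is free and totally ordered. Its quotient by the order ideal $\{2x+\tau y=0\}$ is the non-flat ideal $(2,\tau)$.

## 7. Wehrung's Problem 1

Recall from [W] that a finitely generated ordered module is *finitely po-presented* if $\{X:UX\ge0\}$ is a finitely generated semimodule for some spanning row $U$. It is *finitely related* if $\{X\ge0:UX\ge0\}$ is finitely generated for every spanning row $U$.

**Proposition D.** *A po-ring $R$ is right po-coherent if and only if every finitely po-presented ordered right $R$-module is finitely related.*

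*Proof.* One direction is [W, Theorem 4.2]. Conversely, the module $R$ is finitely po-presented at $(1)$, hence finitely related by hypothesis. For any row $U$, the row $(U,-1)$ is spanning. So $\{(X,y)\ge0:UX-y\ge0\}$ is finitely generated. Its projection to $X$ is $\{X\ge0:UX\ge0\}$. ∎

By Corollary B′, Problem 1 therefore has a negative answer, already over the principal ideal domain $\mathbb Q[t]$ with $t$ infinite. By Corollary A′, the conclusions of [W, Theorem 9.1] hold for all ordered modules over a subring of $\mathbb R$ exactly when that subring is coherent.
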